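# Truthful Scheduling with Verification: Polynomial-Time Mechanisms for Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization on $n$ unrelated machines with private processing times, when payments may depend on how the tasks are executed. Nisan and Ronen gave an optimal mechanism that requires solving an NP-hard problem, and a polynomial-time mechanism for a fixed number of machines with bounded times. They left the general case open. We settle it: any approximation algorithm can be made strongly truthful with arbitrarily small loss, which gives a deterministic polynomial-time 2-approximation. We then consider machines that can feign slowness at no cost. In this harder model, we obtain a deterministic $O(\log n)$-approximation, and a randomized 2-approximation that needs only noisy finishing times. Finally, we show that payments are essential. Without them the optimal ratio is $n-O(\sqrt n)$, which asymptotically closes the gap between the known bounds $(n+1)/2$ and $n$.

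## 1 Introduction

### 1.1 Motivation

A buyer who contracts out work learns something about the contractors' speed when the work comes back. Nisan and Ronen (2001) introduced *mechanisms with verification* to use this information. Tasks are allocated on the basis of reports, and payments are made after execution. The information matters. Without it, no deterministic truthful mechanism approximates the makespan on $n$ unrelated machines within a factor below $n$ (Christodoulou et al., 2023). Randomized mechanisms cannot beat $(n+1)/2$ (Anastasiadis et al., 2026; Wang et al., 2026).

With verification, the compensation-and-bonus mechanism of Nisan and Ronen attains the optimum. It must solve an NP-hard problem exactly, and they showed that it stops being truthful when an approximation algorithm is substituted. A machine's reports about tasks it does not receive are never tested, so it can use them to steer the algorithm. Nisan and Ronen obtained a polynomial-time mechanism for a fixed number of machines with times in a fixed interval, and left the general problem open. To our knowledge, the best polynomial-time ratio under their notion of implementation has remained $n$. Without incentives, a ratio of 2 is achievable (Lenstra et al., 1990).

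### 1.2 Framework and Results

A machine can always appear slower than it is. We distinguish two models by what this costs. Under *costly delay*, the original model, a machine bears the full time it is seen to spend. Under *free delay*, it bears only its true processing time and may hold back finished work.

Theorem 1 answers the question of Nisan and Ronen. Under costly delay, every $\alpha$-approximation algorithm yields a deterministic $(1+\varepsilon)\alpha$-approximate mechanism in which truthful behavior is the only dominant strategy. The construction is elementary, and it needs no bound on the number of machines or on the times.

That mechanism relies on delay being costly, and it leaves machines indifferent at many profiles. Our next two results remove both weaknesses. Theorem 2 gives a deterministic mechanism for free delay with ratio $24\ln(2n)$ in every pure Nash equilibrium. It simulates a sequence of offers with deadlines. Falsely accepting an offer leads to a missed deadline, and falsely declining one forfeits more than all later offers are worth. Theorem 3 uses randomization to reach ratio 2, even if the designer sees only an unbiased estimate of each machine's finishing time.

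Theorem 4 shows that verification cannot replace payments. In the model of Koutsoupias (2014), every truthful mechanism without payments has ratio above $n+1-2\sqrt n$. The known upper bound is $n$.

### 1.3 Related Literature

Three lines of work are relevant: (i) verification with payments, (ii) monitoring, and (iii) random checks and noisy data.

Auletta et al. (2006, 2009), Ventre (2006), and Penna and Ventre (2014) study verification when exaggerating one's cost is free. They give optimal mechanisms for broad classes of problems, based on exact optimization, and polynomial-time mechanisms for special cases such as related machines. Their test concerns a machine's total cost, whereas Theorem 2 uses the delivery time of each task. Krysta and Ventre (2015) implement greedy algorithms for combinatorial auctions with verification. The allocation rule in Theorem 2 is also greedy. Its exponential potential, and the analysis of that potential, are adapted from Aspnes et al. (1997).

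Under monitoring, an agent must bear any cost it declares. Ferraioli and Ventre (2017) observe that reimbursing declared costs then makes every algorithm truthful. Every exaggeration is also dominant, however, so reimbursement is not an implementation in the sense of Nisan and Ronen. Theorem 1 repairs this by adding a scaled Vickrey auction for each task. For monitoring without payments, Koutsoupias (2014) proves that the optimal ratio for one task is $(n+1)/2$, and Giannakopoulos et al. (2019) achieve ratio $n$ for any number of tasks. Theorem 4 extends Koutsoupias's lower-bound argument to several tasks.

Rare random checks are used by Nissim et al. (2012), Caragiannis et al. (2012), and Fiat et al. (2013). Bergemann et al. (2024) show that transfers that are affine in an unbiased post-allocation estimate preserve incentives. They also describe a lottery with inverse-probability payments. Theorem 3 combines these devices with the scoring rules of Savage (1971).

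### 1.4 Outline

Sections 2 and 3 set out the model and the incentive notions. Section 4 presents the three mechanisms, and Section 5 proves the lower bound without payments. Section 6 lists what remains open. The appendix proves Theorem 2.

## 2 Model

### 2.1 Set-up

There are $n\ge2$ machines and $m\ge1$ tasks.

**Types.** Machine $i$ needs time $t_{ij}>0$ for task $j$. The vector $t_i$ is its private type, and we write $t_i(S)=\sum_{j\in S}t_{ij}$. Reports $b_i$ also lie in $(0,\infty)^m$. In statements about running time, all inputs are rational numbers written in binary.

**Approximation.** An allocation is a partition $x=(x_1,\dots,x_n)$ of the tasks. Let $\mathrm{OPT}(t)=\min_x\max_i t_i(x_i)$. An *$\alpha$-approximation algorithm* $A$ deterministically maps each $t$ to an allocation with $\max_i t_i(x_i)\le\alpha\,\mathrm{OPT}(t)$.

We use two published algorithms. There is a polynomial-time $(2-1/n)$-approximation (Shchepin and Vakhania, 2005). For fixed $n$, there is a fully polynomial-time approximation scheme (Horowitz and Sahni, 1976).

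The other machines can always do all the work without machine $i$. Hence, whatever $i$ reports,
$$\mathrm{OPT}(b)\le W_i(b_{-i})\equiv\sum_j\min_{k\ne i}b_{kj}.\tag{1}$$

**Execution.** Each machine must complete the tasks it receives. Its utility is its payment minus its cost.

Under *costly delay*, machine $i$ chooses an execution time $e_j\ge t_{ij}$ for each $j\in x_i$, and the designer observes these times. Its cost and its finishing time $f_i$ both equal $\sum_{j\in x_i}e_j$.

Under *free delay*, its cost is $t_i(x_i)$. It chooses when to deliver each task, subject to one constraint: for every $\tau\ge0$, the tasks delivered by time $\tau$ have total true time at most $\tau$. The designer observes only the delivery times. The finishing time $f_i$ is the last of them, or zero if $x_i$ is empty.

In both models, the realized makespan is $\max_i f_i$. Execution is *prompt* if the machine works through its tasks in the prescribed order, at full speed, and delivers each on completion.

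### 2.2 Examples

**Example 1 (VCG).** There are $n$ tasks. Each takes time $1$ on machine 1 and $1+\eta$ elsewhere. The VCG mechanism gives every task to its fastest machine. The makespan is $n$, while the optimum is at most $1+\eta$.

**Example 2 (Reimbursement).** There is one task, and two machines have times $1$ and $3$. The lower report wins and is paid its execution time, up to the amount reported.

Under costly delay, no strategy earns more than zero, and every exaggeration guarantees zero. Reporting $10$ is therefore dominant for machine 1, and it sends the task to the slow machine. Under free delay, the rule is not even truthful. Machine 1 can report $2$, deliver at time $2$, and earn $1$.

## 3 Mechanisms and Implementation

### 3.1 Mechanisms with Verification

**Definition 1 (Mechanism with verification).** A mechanism with verification maps the reports, possibly at random, to an allocation together with a processing order for each machine. It may also announce deadlines. After execution, it makes payments that depend on the reports, its own random choices, and its observations.

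A strategy consists of a report and a plan for executing each possible assignment. We identify two plans if they agree on every assignment that can occur under that report. A strategy is *dominant* if it maximizes the machine's expected utility against all strategies of the others. In all our mechanisms, a machine's payment is unaffected by how the others execute their tasks.

### 3.2 Implementation

**Definition 2 (Truthfulness).** The *truthful strategy* is to report $t_i$ and execute promptly. A mechanism is *truthful* if this strategy is dominant for every type, and *strongly truthful* if it is the only dominant strategy. It is *individually rational* if the truthful strategy always gives nonnegative expected utility.

**Definition 3 (Implementation).** A mechanism *implements a $\rho$-approximation* if, for every $t$, each machine has a dominant strategy and every profile of dominant strategies gives expected makespan at most $\rho\,\mathrm{OPT}(t)$.

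Definition 3 follows Nisan and Ronen (2001). Example 2 shows why it refers to every profile of dominant strategies.

## 4 Polynomial-Time Mechanisms

### 4.1 The Original Case: Costly Delay

Our first mechanism reimburses most tasks at cost. A task is instead bought at a fixed price when one machine is far faster on it than all the others. Moving such tasks barely affects the makespan, and the chance of winning them makes every reported number matter.

**Definition 4 (Threshold mechanism).** Fix an algorithm $A$ and $\varepsilon\in(0,1]$. Let
$$r_{ij}=\frac{\varepsilon}{m}\min_{k\ne i}b_{kj}.$$
Machine $i$ *claims* task $j$ if $b_{ij}<r_{ij}$. The mechanism computes $A(b)$ and moves each claimed task to its claimant. Machine $i$ is paid $r_{ij}$ for each task it claims, and $\min\{b_{ij},e_j\}$ for each other task it receives.

A claimant has the strictly lowest report, so each task has at most one.

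**Theorem 1 (Costly delay).** *Let $A$ be an $\alpha$-approximation algorithm. Under costly delay, the threshold mechanism is strongly truthful and individually rational, and it implements a $(1+\varepsilon)\alpha$-approximation.*

*Proof.* Fix $i$ and $b_{-i}$, and hence the thresholds $r_{ij}$. A task that $i$ claims contributes $r_{ij}-e_j\le r_{ij}-t_{ij}$ to its utility. Any other task contributes at most zero. Thus task $j$ contributes at most $\max\{r_{ij}-t_{ij},0\}$ under every strategy. The truthful strategy attains this bound for all $j$ at once. It is therefore dominant and gives nonnegative utility.

Now consider a strategy with $b_{ij}\ne t_{ij}$ for some $j$. Choose $b_{-i}$ so that $r_{ij}$ lies strictly between these two numbers. If $t_{ij}<r_{ij}<b_{ij}$, task $j$ contributes at most zero, while its bound is positive. If $b_{ij}<r_{ij}<t_{ij}$, it contributes a negative amount, while its bound is zero. In both cases the strategy is strictly worse than the truthful one. After a true report, any delay raises the cost and leaves the payment unchanged. Hence no other strategy is dominant.

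Finally, let $M\le\alpha\,\mathrm{OPT}(t)$ be the makespan of $A(t)$. If task $j$ is moved from machine $k$ to machine $i\ne k$, then $t_{ij}<\varepsilon t_{kj}/m\le\varepsilon M/m$. At most $m$ tasks move, so no load exceeds $(1+\varepsilon)M$. ∎

**Corollary 1 (The Nisan–Ronen problem).** *Under costly delay, there is a deterministic, polynomial-time, strongly truthful mechanism that implements a 2-approximation on all instances. For fixed $n$, there is a strongly truthful fully polynomial-time approximation scheme.*

*Proof.* Take $\alpha=2-1/n$ and $\varepsilon=1/(2n)$, so that $(1+\varepsilon)\alpha<2$. For fixed $n$, let $A$ be the scheme of Horowitz and Sahni. ∎

Theorem 1 is optimal up to $\varepsilon$, because the allocation rule of a truthful mechanism is itself an approximation algorithm.

In Example 2 with $\varepsilon=1/4$, the report $10$ is no longer dominant. Against a report of $20$, it earns nothing while the truth earns $4$. Against a report of $3$, however, machine 1 is still indifferent, and under free delay it would still gain by lying. We address both problems next.

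### 4.2 The Harder Case: Free Delay

The next mechanism makes offers and answers them on each machine's behalf, using its report. An acceptance is final, so every acceptance is eventually tested.

**Definition 5 (Deadline mechanism).** Let $\gamma=1+1/(5m)$. Each machine starts with an empty list $x_i$ and an allowance $\Lambda_i=0$. The mechanism runs phases $z=z_0,z_0+1,\dots$, where $z_0=\lfloor\log_2\min_{i,j}b_{ij}\rfloor$, until all tasks are assigned.

At the start of phase $z$, set a counter $a_i=0$ for every machine. Write $\Phi=\sum_i\gamma^{a_i}$. Treat the unassigned tasks $j$ in increasing order, as follows.

1. List the pairs $(i,k)\in\{1,\dots,n\}\times\{1,\dots,m\}$ in increasing order of $\Delta(i,k)=\gamma^{a_i}(\gamma^k-1)$. Break ties lexicographically.
2. Go down the list as long as $\Phi+\Delta(i,k)\le2n$. At $(i,k)$, offer task $j$ to machine $i$ with deadline $D=\Lambda_i+k2^z/m$. The offer is accepted if $b_i(x_i\cup\{j\})\le D$.
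3. At the first acceptance, append $j$ to $x_i$ with deadline $D$, set $\Lambda_i=D$, increase $a_i$ by $k$, and move to the next task. If no offer is accepted, leave $j$ for the next phase.

The offer in position $\ell$ of the list for task $j$ in phase $z$ has *date*
$$s=znm^2+(j-1)nm+\ell.$$
Let $Z_i=\lceil\log_2W_i(b_{-i})\rceil$, and define
$$U_i=m2^{Z_i+1},\qquad \bar s_i=(Z_i+1)nm^2,\qquad R_i(s)=U_i\,2^{\bar s_i-s}.$$
If machine $i$ meets all its deadlines, it is paid the sum of $R_i(s)$ over the dates of its accepted offers. Otherwise it is paid nothing.

**Theorem 2 (Free delay).** *The deadline mechanism is deterministic and runs in polynomial time. Under free delay, it is truthful and individually rational. Every pure Nash equilibrium produces the same allocation as truthful reporting and has makespan at most $24\ln(2n)\,\mathrm{OPT}(t)$. In particular, the mechanism implements a $24\ln(2n)$-approximation.*

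The proof is in Appendix A and has three steps. Lemma 1 shows that all tasks are assigned once $2^z\ge\mathrm{OPT}(b)$. By (1), this gives a last possible date that machine $i$ cannot postpone. Lemma 2 bounds the deadlines. Lemma 3 considers the first offer that a false report answers differently from the truth, and shows that the false answer is a strict loss.

### 4.3 Noisy Data

We keep free delay and weaken the designer's information. She observes only one reading $\hat f_i$ per machine. Conditional on the reports, her random choices, and the execution, the reading has mean $f_i$. Nothing else about the noise needs to be known.

**Definition 6 (Audit mechanism).** Fix an $\alpha$-approximation algorithm $A$ and $\varepsilon\in(0,1]$. Let
$$\beta=\min_{i,j}b_{ij},\qquad B=\sum_{i,j}b_{ij},\qquad \pi=\frac{\varepsilon\beta^2}{nmB^2}.$$
For each pair $(i,j)$, the mechanism selects *audit $(i,j)$* with probability $\pi$. This gives task $j$ to machine $i$ and all other tasks to machine $i+1$, modulo $n$. With the remaining probability, it selects $A(b)$.

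Let $p_{ij}$ be the overall probability that machine $i$ receives task $j$. Put $V_i=\alpha W_i(b_{-i})$ and
$$g_i(y)=\frac{8V_i^2}{V_i+y},\qquad w_{ij}=-g_i'(b_{ij})=\frac{8V_i^2}{(V_i+b_{ij})^2}.$$
Machine $i$ is always charged $\hat f_i$. In audit $(i,j)$, it also receives
$$\frac1\pi\Big[g_i(b_{ij})+w_{ij}b_{ij}-(w_{ij}-2p_{ij})\hat f_i\Big].$$

**Theorem 3 (Noisy finishing times).** *In the audit mechanism, the truthful strategy is the unique best response to every profile of the others' strategies. The mechanism is individually rational and implements an $(\alpha+\varepsilon)$-approximation. In particular, a 2-approximation can be implemented in randomized polynomial time.*

*Proof.* We first show that $w_{ij}\ge2p_{ij}$ at every report profile. If $b_{ij}\le V_i$, then $w_{ij}\ge2$. Suppose instead that $b_{ij}>V_i$. By (1), the reported makespan of $A(b)$ is at most $V_i$, so $A(b)$ does not give $j$ to $i$. Using $\beta\le V_i$ and $B\ge b_{ij}$, we obtain
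$$p_{ij}\le nm\pi\le\frac{V_i^2}{b_{ij}^2}\le\frac{w_{ij}}2.$$

In every outcome, the payment is therefore affine in $\hat f_i$ with slope at most $-1$. The reading is unbiased, so the machine strictly prefers the earliest possible finishing time $f_i=t_i(x_i)$, whatever it reported. Only the finishing time matters in this model, so we identify this choice with prompt execution.

With prompt execution, the expected cost and the expected charge each equal $\sum_jp_{ij}t_{ij}$. In audit $(i,j)$ we have $f_i=t_{ij}$. The expected utility is thus
$$-2\sum_jp_{ij}t_{ij}+\sum_j\Big[g_i(b_{ij})+w_{ij}b_{ij}-(w_{ij}-2p_{ij})t_{ij}\Big]
=\sum_j\Big[g_i(b_{ij})+g_i'(b_{ij})(t_{ij}-b_{ij})\Big].$$
The function $g_i$ is strictly convex and does not depend on $b_i$. Hence the right-hand side is uniquely maximized at $b_i=t_i$, where it equals $\sum_jg_i(t_{ij})>0$.

Under truthful play, an audit has makespan at most $B$. Audits therefore add at most $nm\pi B\le\varepsilon\beta\le\varepsilon\,\mathrm{OPT}(t)$ to the expected makespan. The last claim follows with $\alpha=2-1/n$ and $\varepsilon=1/n$. ∎

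## 5 Verification without Payments

In the model of Koutsoupias (2014), there are no payments, and a machine that receives task $j$ must spend $\max\{b_{ij},t_{ij}\}$ on it. A randomized mechanism is truthful if reporting $t_i$ always minimizes machine $i$'s expected load. Giannakopoulos et al. (2019) give a truthful mechanism whose expected makespan is at most $n\,\mathrm{OPT}(t)$ for any number of tasks. We show that it is asymptotically optimal, regardless of running time.

**Theorem 4 (No payments).** *Let $1\le m<n$. Every truthful mechanism without payments for $n$ machines and $m$ tasks has approximation ratio at least*
$$1+\frac{m(n-m)}{m+1}.$$
*Consequently, when the number of tasks is unrestricted, the optimal ratio lies between $n+1-2\sqrt n$ and $n$.*

*Proof.* Take a truthful mechanism with finite ratio $\rho$. Relabeling the machines uniformly at random preserves truthfulness and the guarantee $\rho$. We may therefore assume that machines with equal reports have equal allocation probabilities.

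Fix $H>1$ and define an instance $t$. Machines $1,\dots,m$ need time $1$ for every task. For $q=1,\dots,n-m$, machine $m+q$ needs time $H^q$ for every task. Then $\mathrm{OPT}(t)=1$. Let $M$ be the random makespan at $t$, and let $L_q$ be the random load of machine $m+q$.

Fix $q$, and lower all the times of machine $m+q$ to $1$. The optimum is still $1$, and there are now $m+1$ machines with unit times. Using any other machine gives makespan at least $H$, so this happens with probability at most $\rho/H$. By symmetry, machine $m+q$ has expected load at least
$$c=\frac{m}{m+1}\Big(1-\frac\rho H\Big).$$
It could instead report $H^q$ for every task and obtain expected load $\mathbb E[L_q]$. Truthfulness therefore gives $\mathbb E[L_q]\ge c$.

We next claim that every allocation at $t$ satisfies
$$1+\sum_qL_q\le\Big(1+\frac mH\Big)M.\tag{2}$$
If all $L_q$ vanish, this follows from $M\ge1$. Otherwise, let $Q$ be the largest index with $L_Q>0$. Then $H^Q\le L_Q\le M$. At most $m-1$ tasks lie on other machines, so
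$$1+\sum_{q<Q}L_q\le1+(m-1)H^{Q-1}\le mH^{Q-1}\le\frac mHM.$$
Adding $L_Q\le M$ proves (2).

Taking expectations in (2) gives $1+(n-m)c\le(1+m/H)\rho$. Letting $H\to\infty$ proves the first claim. For $m=\lfloor\sqrt n\rfloor$, the bound equals
$$1+(n-m)-\frac{n-m}{m+1}>n+1-2\sqrt n.\qquad∎$$

For $m=1$, this is Koutsoupias's bound $(n+1)/2$. Taking $m=2$ already improves on it for every $n\ge6$.

## 6 Discussion and Conclusion

In the model of Nisan and Ronen, polynomial-time mechanisms with verification match polynomial-time algorithms up to an arbitrarily small loss. With randomization, the same holds when delay is free and observations are noisy. Removing either the payments or the verification makes the ratio linear in $n$.

Two questions remain under free delay. First, we do not know whether a deterministic polynomial-time mechanism can achieve a constant ratio, or even a sublinear one when only finishing times are observed. Second, our payments in this model are large. The rewards in Theorem 2 have polynomially many bits but can be exponentially larger than the costs. The payments in Theorem 3 can be large or negative in individual outcomes, so participation is guaranteed only in expectation. It is open whether the same ratios can be achieved with payments comparable to those of VCG.

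Without payments, Theorem 4 determines the leading term of the optimal ratio. Its exact value remains open.

## A Proofs Appendix

### A.1 Theorem 2

A *run* is the sequence of offers and answers. We use three facts that follow from Definition 5.

- Dates are integers and strictly increase along a run. Dates in phase $z$ are at most $(z+1)nm^2$.
- The inequality $b_i(x_i)\le\Lambda_i$ always holds. Hence an offer $(i,k)$ for task $j$ in phase $z$ is accepted whenever $k2^z/m\ge b_{ij}$.
- Starting before phase $z_0$ would only add declined offers, since their deadlines would be below $\min_{i,j}b_{ij}$. When comparing runs, we may therefore start them in the same phase.

**Lemma 1 (Termination).** *The run on $b$ ends no later than phase $z^*=\lceil\log_2\mathrm{OPT}(b)\rceil$. For every $i$, we have $z^*\le Z_i$, and all dates are at most $\bar s_i$.*

*Proof.* Note that $z^*\ge z_0$. Suppose that the run reaches phase $z^*$. Let $\sigma(j)$ be the machine that receives task $j$ in an optimal allocation for $b$, and put
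$$k_j=\big\lceil m\,b_{\sigma(j)j}/2^{z^*}\big\rceil.$$
Then $1\le k_j\le m$. Rounding adds less than one per task, so $\sum_{j:\sigma(j)=i}k_j\le2m$ for every $i$.

Let $\Delta_j^*$ be the value of $\Delta(\sigma(j),k_j)$ when task $j$ is treated in this phase. The pair $(\sigma(j),k_j)$ is accepted if it is offered, so the scan never passes it. Hence, if $j$ is assigned, $\Phi$ increases by at most $\Delta_j^*$. If $j$ is not assigned, then $\Phi+\Delta_j^*>2n$.

Suppose that $j$ is the first task of the phase that is not assigned. Let $a_i$ and $\Phi\le2n$ be the values at that moment. The potential started at $n$, and the counters have only increased. Summing over the tasks $h$ treated so far in the phase, including $j$, we obtain
$$\Phi+\Delta_j^*\le n+\sum_h\Delta_h^*\le n+\sum_i\gamma^{a_i}\sum_{h:\sigma(h)=i}(\gamma^{k_h}-1)\le n+(\gamma^{2m}-1)\Phi.$$
The last step uses $(\gamma^k-1)+(\gamma^{k'}-1)\le\gamma^{k+k'}-1$. Since $\gamma^{2m}\le e^{2/5}<3/2$, the right-hand side is at most $2n$. This is a contradiction.

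Finally, (1) gives $z^*\le Z_i$, and the bound on dates follows. ∎

**Lemma 2 (Deadlines).** *At the end of the run on $b$, every machine has $\Lambda_i\le24\ln(2n)\,\mathrm{OPT}(b)$ and $\Lambda_i\le U_i/2$.*

*Proof.* In every phase, $\gamma^{a_i}\le2n$. Since $\ln\gamma\ge1/(5m+1)$, this gives $a_i\le6m\ln(2n)$. Phase $z$ therefore adds $a_i2^z/m\le6\cdot2^z\ln(2n)$ to $\Lambda_i$. Summing over $z\le z^*$ and using $2^{z^*}<2\,\mathrm{OPT}(b)$ proves the first bound. For the second, each of the at most $m$ accepted offers adds at most $2^{Z_i}$. ∎

**Lemma 3 (First disagreement).** *Fix $i$, $t_i$, and $b_{-i}$. The truthful strategy gives nonnegative utility. A strategy with report $b_i$ gives no more, and it gives strictly less if the runs on $(b_i,b_{-i})$ and $(t_i,b_{-i})$ differ.*

*Proof.* The reward function $R_i$ depends only on $b_{-i}$, so it is the same in both runs. Under the truthful strategy, the acceptance rule ensures that the machine meets every deadline. By Lemmas 1 and 2, its cost is at most $U_i/2$, and each reward is at least $U_i$. Its utility is therefore zero if it receives no task and positive otherwise.

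If the runs coincide, the machine has the same tasks, cost, and promised rewards under both reports. It cannot gain.

Otherwise, consider the first offer that is answered differently, and let $s$ be its date. Each offer is determined by the earlier answers, and the other machines' reports are the same in both runs. This offer is therefore made to machine $i$. Let it concern task $j$ with deadline $D$. Let $S$ be the set of tasks that $i$ accepted earlier, and let $P$ be the sum of their rewards.

*Case 1: the true report declines and $b_i$ accepts.* Then $t_i(S\cup\{j\})>D$. Deadlines increase along a machine's list, so all tasks in $S\cup\{j\}$ are due by time $D$. The machine cannot deliver them all by then. It is paid nothing, and its utility is negative.

*Case 2: the true report accepts and $b_i$ declines.* The truthful utility is at least $P+R_i(s)-U_i/2$. Under $b_i$, all further acceptances have distinct dates in $\{s+1,\dots,\bar s_i\}$, by Lemma 1. The payment, and hence the utility, is at most
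$$P+\sum_{s'=s+1}^{\bar s_i}R_i(s')=P+R_i(s)-U_i.$$
This is strictly smaller. ∎

*Proof of Theorem 2.* Lemma 3 gives truthfulness and individual rationality.

Consider a pure Nash equilibrium with reports $b$. Suppose that the runs on $b$ and $t$ differ, and let the first differing answer belong to machine $i$. All earlier answers are the same under $b$ and $t$. The run on $(t_i,b_{-i})$ therefore reaches the same offer, and there it departs from the run on $b$. By Lemma 3, machine $i$ strictly gains by switching to the truthful strategy, a contradiction.

The equilibrium run is thus the run on $t$. Every machine with a task meets its deadlines, since missing one gives negative utility. Lemma 2, applied to $t$, now bounds the makespan. Every profile of dominant strategies is a Nash equilibrium, so Definition 3 is satisfied.

It remains to bound the running time. The integers $|z_0|$ and $|Z_i|$ are polynomial in the input length. So is the number of phases, and each phase makes at most $nm^2$ offers. The powers of $\gamma$ have exponents $O(m\log n)$, and the exponent $\bar s_i-s$ is at most $(Z_i-z_0+1)nm^2$. All numbers therefore have polynomially many bits. ∎
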